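\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Hom}[2]{\#\mathsf{Hom}(#1\to #2)}
\newcommand{\Inj}[2]{\#\mathsf{Inj}(#1\to #2)}
\newcommand{\THom}{\#\textup{\textsc{TemporalHom}}}
\newcommand{\THomTO}{\THom_{\mathrm{TO}}}
\newcommand{\Wone}{\mathrm{W}[1]}

\title{Short Proofs for the Complexity of Temporal Motif Counting,\\ and for the Temporal Lov\'asz Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the three main theorems of Madathil, Meeks and Roth on counting homomorphisms from temporal patterns to temporal graphs:
\begin{itemize}
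\item[(1)] These counts determine a temporal graph up to order-isomorphism.
\item[(2)] Computing them is fixed-parameter tractable for simple patterns of bounded toadwidth.
\item[(3)] For totally ordered patterns over a class of simple graphs, the problem is tractable if the line graphs have bounded semi-induced matching number, and $\Wone$-hard otherwise.
\end{itemize}
For (1) we take quotients of vertices and times together. The algorithms in (2) and (3) come from a single recurrence, which intersects lists. The criterion in (3) turns out to say that only boundedly many vertices have degree at least two, and the lower bound comes down to a cycle of inequalities. The same reduction shows that neither (2) nor (3) extends to patterns with parallel edges, unless $\mathrm{FPT}=\Wone$.
\end{abstract}

\section{Introduction}

In a temporal network every connection carries a time stamp. A common way to analyse such a network is to count small patterns whose edges must occur in a prescribed order~\cite{PBL17}. For static graphs, the complexity of motif counting is governed by homomorphism counts~\cite{CDM17,DJ04}. Madathil, Meeks and Roth~\cite{MMR26} began the corresponding theory for temporal graphs with an isomorphism theorem, an algorithm and a dichotomy. Their proofs of the last two require long case analyses. In this paper we prove all three theorems from the definitions, using none of their lemmas.

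\paragraph*{The Model: Temporal Graphs, Patterns and Homomorphisms}
We use the model of~\cite{MMR26}. Graphs are finite and loopless. They may have parallel edges unless they are called \emph{simple}.

\begin{definition}[Temporal Graphs and Patterns]
A \emph{temporal graph} $\Gamma=(G,\tau)$ consists of a graph $G$ and a map $\tau\colon E(G)\to\mathbb N$ that gives parallel edges different \emph{times}. A \emph{temporal pattern} $P=(H,R,\vartheta)$ consists of a graph $H$, a finite poset $R$, and a surjection $\vartheta\colon E(H)\to R$ that gives parallel edges different values. We call $P$ \emph{simple} if $H$ is simple.
\end{definition}

\begin{definition}[Homomorphisms]
A \emph{homomorphism} from $P$ to $\Gamma$ consists of maps $\nu\colon V(H)\to V(G)$ and $\xi\colon E(H)\to E(G)$ such that $\xi(e)$ joins $\nu(u)$ and $\nu(v)$ whenever $e$ joins $u$ and $v$, and
\[
\vartheta(e)\le_R\vartheta(f)\ \Longrightarrow\ \tau(\xi(e))\le\tau(\xi(f))\qquad\text{for all }e,f\in E(H).
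\]
It is \emph{strict} if this implication also holds with $<$ on both sides. The number of homomorphisms is denoted by $\Hom{P}{\Gamma}$.
\end{definition}

\subsection{Our Results}

We state the three theorems in turn, and explain for each what changes in the proof and what is borrowed.

\paragraph*{The Temporal Lov\'asz Theorem}
Two temporal graphs are \emph{order-isomorphic} if an isomorphism of the underlying graphs, together with an increasing bijection between the sets of occurring times, carries one to the other.

\begin{theorem}[{\cite[Theorem 1.6]{MMR26}}]\label{thm:lovasz}
For temporal graphs $\Gamma_1$ and $\Gamma_2$, the equality $\Hom{P}{\Gamma_1}=\Hom{P}{\Gamma_2}$ holds for every temporal pattern $P$ exactly when $\Gamma_1$ and $\Gamma_2$ are order-isomorphic.
\end{theorem}

The original proof passes to strict homomorphisms by inclusion--exclusion, and then to injective ones by M\"obius inversion. We treat times as a second kind of vertex, after which Lov\'asz's classical induction~\cite{Lov67} applies directly.

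\paragraph*{The FPT Algorithm for Bounded Toadwidth}
A \emph{mixed graph} has both undirected edges and directed arcs. A \emph{$k$-expression} builds a mixed graph with vertex labels in $\{1,\dots,k\}$ by the following operations, where $i\ne j$: create a labelled vertex; take the disjoint union of two graphs with no label in common; change label $i$ to $j$; add all edges between labels $i$ and $j$; add all arcs from label $i$ to label $j$.

\begin{definition}[Toadwidth]
The \emph{order-augmented dual} of $P=(H,R,\vartheta)$ is the mixed graph on $E(H)$ in which distinct $e,f$ are joined by an edge if they share an endpoint, and by an arc from $e$ to $f$ if $\vartheta(e)\le_R\vartheta(f)$. The \emph{toadwidth} of $P$ is the least $k$ for which this mixed graph has a $k$-expression.
\end{definition}

For a class $\mathcal C$ of patterns, $\THom(\mathcal C)$ asks for $\Hom{P}{\Gamma}$, given $P\in\mathcal C$ and $\Gamma$. The parameter is $|P|$. The following is the main algorithmic theorem of~\cite{MMR26}.

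\begin{theorem}[{\cite[Theorem 1.12]{MMR26}}]\label{thm:algo}
$\THom(\mathcal C)$ is fixed-parameter tractable for every class $\mathcal C$ of simple patterns of bounded toadwidth. Given a $k$-expression for the order-augmented dual of a simple pattern $P$, one can compute $\Hom{P}{\Gamma}$ in time $|P|^{O(1)}\cdot|\Gamma|^{O(k)}$.
\end{theorem}

The original algorithm records, for each label, two extreme times and the images of at most four vertices. It selects these vertices through a classification of ``viable'' graphs, and it updates the records under each of the five operations, with nine cases for relabelling.

Our algorithm never sees a label. For a partial homomorphism it records only where each remaining edge could still be placed, and it combines two records by intersection. The extreme times and the four vertices of~\cite{MMR26} reappear only in a bound on the number of records, so they never have to be updated. Grouping partial solutions by their effect across a cut is a known technique; see the work on boolean-width~\cite{BTV11} and on model counting~\cite{STV15}. The principle that a $k$-expression for a line graph yields small separators in the graph itself is due to Gurski and Wanke~\cite{GW07}.

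\paragraph*{The Dichotomy for Totally Ordered Patterns}
A pattern is \emph{totally ordered} if $R$ is a chain and $\vartheta$ is a bijection. We then write it as $(H,\prec)$, where $\prec$ is the resulting order on $E(H)$. For a class $\mathcal H$ of graphs, $\THomTO(\mathcal H)$ is the counting problem for all patterns $(H,\prec)$ with $H\in\mathcal H$.

\begin{definition}[Semi-Induced Matchings]
A \emph{semi-induced matching} of size $s$ in the line graph of $H$ consists of $2s$ distinct edges of $H$, arranged in pairs $(e_w,f_w)$, such that $e_w$ and $f_{w'}$ share an endpoint if and only if $w=w'$. We denote the largest possible size by $b(H)$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.15]{MMR26}}]\label{thm:dichotomy}
Let $\mathcal H$ be a recursively enumerable class of simple graphs. If $b$ is bounded on $\mathcal H$, then $\THomTO(\mathcal H)$ is fixed-parameter tractable, and in fact solvable in polynomial time. Otherwise it is $\Wone$-hard.
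\end{theorem}

The original upper bound goes through a bound of $O(b(H)^4)$ on the toadwidth. We replace this step by the observation that at most $27\,b(H)$ vertices have degree two or more. For the lower bound we keep the plan of~\cite{MMR26}: clone the centres of two-edge paths, arrange the edges in rows and columns, and apply inclusion--exclusion. This plan is related to \textsc{Grid Tiling with $\le$} (see~\cite[Chapter 14]{CFK15}). We join each row and its column into one cycle of inequalities, and we replace the edge-by-edge induction by a comparison of two sorted sequences.

Both strict and non-strict homomorphisms are used for totally ordered patterns in~\cite{MMR26}. Our proofs of Theorems~\ref{thm:algo} and~\ref{thm:dichotomy} cover both. Simplicity of the pattern is assumed in both upper bounds of~\cite{MMR26}, where parallel edges are left open. Proposition~\ref{prop:parallel} shows that the assumption is necessary.

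\paragraph*{Related Work}
\v{C}ert\'ik~\cite{Cer26} has since classified, in both semantics, the pattern classes whose Hasse diagrams have bounded total cycle rank. That result is finer than Theorem~\ref{thm:dichotomy}, since the class may prescribe the orders. Its proof uses signed families of host graphs, the excluded grid theorem and the theorem of Dalmau and Jonsson~\cite{DJ04}. Its tractability criterion, bounded treewidth of an incidence graph, is equivalent to bounded toadwidth together with bounded degeneracy of the Hasse diagrams, so it is more restrictive than that of Theorem~\ref{thm:algo}. The lexicographic time stamps we use in Section~\ref{sec:hard} appear in~\cite{Cer26} and, in numerical form, in~\cite{MMR26}.

\section{Preliminaries}

We write $|P|$ and $|\Gamma|$ for encoding lengths. For $\Gamma=(G,\tau)$ we put $n=|V(G)|$, $m=|E(G)|$ and $T(\Gamma)=\tau(E(G))$. Two edges \emph{meet} if they share an endpoint. For a set $A$ of edges, $V(A)$ is the set of their endpoints. A map $t$ between posets is \emph{monotone} if $r\le r'$ implies $t(r)\le t(r')$.

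A problem is \emph{fixed-parameter tractable} (FPT) if an instance $x$ with parameter $k$ can be solved in time $g(k)\cdot|x|^{O(1)}$ for a computable $g$. The problem \textsc{Clique} asks whether a simple graph has a $k$-clique, with parameter $k$. A problem is \emph{$\Wone$-hard} if, given an oracle for it, \textsc{Clique} has an FPT algorithm whose queries have parameters bounded by a computable function of $k$.

\section{Order-Isomorphism from Homomorphism Counts}

An edge of a pattern or of a temporal graph is determined by its endpoints $u,v$ and its value $r$ under $\vartheta$ or $\tau$, so we may write it as $(uv,r)$. Since $\vartheta$ is surjective, the rule $t(\vartheta(e))=\tau(\xi(e))$ identifies the homomorphisms from $P$ to $\Gamma$ with the pairs
\[
\nu\colon V(H)\to V(G),\qquad t\colon R\to T(\Gamma)\ \text{ monotone},
\]
for which $(\nu(u)\nu(v),t(r))$ is an edge of $\Gamma$ whenever $(uv,r)$ is an edge of $P$. Let $\Inj{P}{\Gamma}$ count the \emph{injective} homomorphisms, those for which both $\nu$ and $t$ are injective.

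\begin{proof}[Proof of Theorem~\ref{thm:lovasz}]
Composition with an order-isomorphism is a bijection between the two sets of homomorphisms. For the converse, assume that all counts agree.

Let $P$ be a pattern whose poset $R$ is a chain. The fibres of a homomorphism $(\nu,t)$ form a partition $\alpha$ of $V(H)$ into independent sets and a partition $\beta$ of $R$ into intervals. For any two such partitions, let $P/(\alpha,\beta)$ be the pattern with vertex set $\alpha$, chain $\beta$, and edge set $\{([u][v],[r]) : (uv,r)\in E(H)\}$, where brackets denote blocks. Homomorphisms with fibres $(\alpha,\beta)$ correspond to injective homomorphisms from this quotient, so
\[
\Hom{P}{\Gamma}=\sum_{\alpha,\beta}\Inj{P/(\alpha,\beta)}{\Gamma}.
\]
One quotient is $P$ itself, and all others have a smaller value of $|V(H)|+|R|$. By induction on this value, $\Inj{P}{\Gamma_1}=\Inj{P}{\Gamma_2}$ for all such $P$.

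Now $\Gamma_1$ is itself such a pattern, with chain $T(\Gamma_1)$, and it maps injectively to itself. Hence it maps injectively to $\Gamma_2$, and by symmetry $\Gamma_2$ maps injectively to $\Gamma_1$. These maps are injective on vertices and on times, and therefore on edges. By finiteness they are bijective on all three, so they are order-isomorphisms.
\end{proof}

This proof, like the original one, uses patterns with parallel edges. The theorem also holds if only simple patterns are admitted, by the connector argument of Lov\'asz and Szegedy~\cite{LS09}.

\begin{proposition}
If $\Hom{P}{\Gamma_1}=\Hom{P}{\Gamma_2}$ for all simple patterns $P$, then the same holds for all patterns.
\end{proposition}

\begin{proof}
Let $M_{i,s}$ be the adjacency matrix of the edges of $\Gamma_i$ with time $s$. Then
\[
\Hom{P}{\Gamma_i}=\sum_{t\text{ monotone}}\ \sum_{\nu}\ \prod_{(uv,r)\in E(H)}M_{i,t(r)}[\nu(u),\nu(v)].
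\]
Choose a polynomial $q$ with $q(\lambda)=1/\lambda$ at all nonzero eigenvalues of all $M_{i,s}$. These matrices are symmetric, so each satisfies $M=M^2q(M)$. Substitute this and expand the product. The result is a linear combination, with coefficients independent of $i$, of counts $\Hom{P'}{\Gamma_i}$. Here $P'$ arises from $P$ by replacing each edge $e$ by a path of length at least two, all of whose edges have value $\vartheta(e)$. Every such $P'$ is simple.
\end{proof}

\section{Counting Homomorphisms from Patterns of Bounded Toadwidth}

Everything in this section applies to strict homomorphisms as well. An isolated vertex of $H$ contributes a factor $n$, and the count is trivial if $H$ or $G$ has no edges. We therefore assume that $H$ has no isolated vertices and that both graphs have edges.

\subsection{The Algorithm}

A \emph{placement} of $e\in E(H)$ is an edge $g$ of $G$ together with a bijection from the endpoints of $e$ to those of $g$. Its \emph{time} is $\tau(g)$. Thus $e$ has $2m$ placements. Placements of two distinct edges are \emph{compatible} if they agree on common endpoints and their times obey the order constraints between the two edges. A \emph{solution on $A\subseteq E(H)$} is a choice of pairwise compatible placements, one for each edge of $A$. The solutions on $E(H)$ are exactly the homomorphisms from $P$ to $\Gamma$.

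\begin{definition}[Profiles]
The \emph{profile} $L_\varphi$ of a solution $\varphi$ on $A$ assigns to each $f\in E(H)\setminus A$ the set $L_\varphi(f)$ of placements of $f$ that are compatible with every placement in $\varphi$.
\end{definition}

A \emph{decomposition} is a rooted binary tree whose nodes are subsets of $E(H)$. Its root is $E(H)$, its leaves are the singletons, and each non-leaf node is the disjoint union of its two children.

\begin{lemma}\label{lem:dp}
Suppose we are given a decomposition such that, for each node $A$, the solutions on $A$ have at most $N$ distinct profiles. Then $\Hom{P}{\Gamma}$ can be computed in time $N^2\cdot(|P|+|\Gamma|)^{O(1)}$.
\end{lemma}

\begin{proof}
For each node and each profile occurring there, we compute the number of solutions with that profile, and one such solution as a representative. At a leaf we list the $2m$ placements.

Let $A$ have children $B$ and $C$, and let $\varphi$ and $\psi$ be solutions on $B$ and $C$. Then
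\begin{align*}
\varphi\cup\psi\text{ is a solution}
&\iff \psi(f)\in L_\varphi(f)\text{ for all }f\in C\\
&\iff \varphi(e)\in L_\psi(e)\text{ for all }e\in B.
\end{align*}
By the first line, this property is unchanged when $\varphi$ is replaced by a solution with the same profile. By the second line, the same is true of $\psi$. When the property holds,
\[
L_{\varphi\cup\psi}(f)=L_\varphi(f)\cap L_\psi(f)\qquad\text{for all }f\notin A.
\]
So for each pair of profiles at $B$ and $C$ we test whether the union of their representatives is a solution. If it is, we add the product of the two counts to the count of its profile, and we keep the union as a representative. Every solution on $A$ splits uniquely as $\varphi\cup\psi$, so it is counted once. The total count at the root is the answer.

There are $2|E(H)|-1$ nodes and at most $N^2$ pairs at each. Profiles, representatives and counts have polynomial bit length, so each pair takes polynomial time when the profiles are kept in a trie.
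\end{proof}

\subsection{Bounding the Number of Profiles}

\begin{lemma}\label{lem:four}
Let $C$ and $D$ be disjoint sets of edges of a simple graph. If each edge of $D$ meets all or none of the edges of $C$, then $|V(C)\cap V(D)|\le4$.
\end{lemma}

\begin{proof}
Every $v\in V(C)\cap V(D)$ lies on an edge $f_v\in D$ that meets all edges of $C$. If $C$ contains two disjoint edges, then $f_v$ has an endpoint in each, so $v$ is one of their four endpoints. Otherwise $C$ is a triangle or a star, and $|V(C)|\le4$ unless it is a star with more than three leaves. In that case $f_v$ contains the centre. As $f_v$ is not parallel to an edge of $C$, it contains no leaf, so $v$ is the centre.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
The vertex sets of the subexpressions of the $k$-expression form a decomposition. Fix a node $A$, and partition it into at most $k$ classes according to the labels at the moment when $A$ is formed. Elements of one class have equal labels from then on, and all edges and arcs between $A$ and $D:=E(H)\setminus A$ are added later. Hence, for each class $C$ and each $f\in D$:
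\begin{enumerate}
\item[(a)] $f$ meets all or none of the edges of $C$;
\item[(b)] the required comparison between the times of $e$ and $f$ is the same for all $e\in C$. It is one of $\le$, $\ge$, $=$ or none (for strict homomorphisms: $<$, $>$, $=$ or none).
\end{enumerate}
By (a) and Lemma~\ref{lem:four}, we have $|V(A)\cap V(D)|\le4k$.

Let $\varphi$ be a solution on $A$, and consider a placement of some $f\in D$. Whether it agrees with $\varphi$ on common endpoints depends on $\varphi$ only through the images of $V(A)\cap V(D)$. By (b), its time passes the comparison with all times in a class if and only if it does so with the earliest and the latest. Thus $L_\varphi$ is determined by at most $4k$ vertices and $2k$ times of $\Gamma$. Lemma~\ref{lem:dp} applies with $N=n^{4k}m^{2k}$ and gives the stated running time.

Finally, let $k$ bound the toadwidth on $\mathcal C$. There are only finitely many $k$-labelled mixed graphs on subsets of $E(H)$, so exhaustive search finds a $k$-expression in time bounded by a computable function of $|P|$.
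\end{proof}

\section{The Classification of Totally Ordered Patterns}

Until Section~\ref{sec:parallel}, the graph $H$ is simple. In a semi-induced matching, the edges $e_w$ and $f_w$ then have exactly one common endpoint, their \emph{centre} $c_w$. The centres are distinct, since $c_w=c_{w'}$ implies that $e_w$ meets $f_{w'}$.

\subsection{Tractability for Small Semi-Induced Matchings}

Call a vertex \emph{inner} if it has degree at least two, and let $d(H)$ be the number of inner vertices.

\begin{lemma}\label{lem:inner}
We have $b(H)\le d(H)\le27\,b(H)$.
\end{lemma}

\begin{proof}
Centres are inner vertices, which gives the first inequality. For the second, fix two distinct neighbours $\ell(v)$ and $r(v)$ of each inner vertex $v$. Colour the vertices of $H$ independently and uniformly with $1,2,3$. Call $v$ \emph{good} if $\ell(v),v,r(v)$ receive the colours $1,2,3$, in this order. This has probability $1/27$, so some colouring has at least $d(H)/27$ good vertices. For good $v$ put $e_v=\{\ell(v),v\}$ and $f_v=\{v,r(v)\}$. The colours show that all these edges are distinct, and that $e_u$ meets $f_v$ only if $u=v$.
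\end{proof}

\begin{lemma}\label{lem:easy}
Homomorphisms from $P=(H,\prec)$ to $\Gamma$, strict or not, can be counted in time $|P|^{O(1)}\cdot|\Gamma|^{O(b(H)+1)}$.
\end{lemma}

\begin{proof}
The singletons and the nonempty initial segments of $\prec$ form a decomposition. A singleton has at most $2m$ profiles. The profile of a solution on an initial segment $A$ is determined by the time of its last edge and the images of the inner vertices in $V(A)$, since only inner vertices can lie on both an edge in $A$ and an edge outside $A$. By Lemma~\ref{lem:inner}, we may apply Lemma~\ref{lem:dp} with $N=2m\cdot n^{27b(H)}$.
\end{proof}

\subsection{Intractability for Large Semi-Induced Matchings}\label{sec:hard}

Let $(F,k)$ be an instance of \textsc{Clique}, with $k\ge2$ and $V(F)\subseteq\mathbb N$. Suppose that $b(H)\ge k(k+1)$, and fix a semi-induced matching $(e_w,f_w)$ indexed by the pairs $w=(i,p)\in\mathbb Z_k\times\{0,\dots,k\}$.

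\subsubsection{Construction of the Gadget}

\paragraph*{The order}
We say that $w=(i,p)$ has \emph{row} $i$ and \emph{column} $i+p\in\mathbb Z_k$. For each $i\in\mathbb Z_k$ we form two ordered \emph{blocks}, one from the edges $e_w$ in row $i$ and one from the edges $f_w$ in column $i$:
\begin{align*}
X_i&:\quad e_{i,0}\prec e_{i,1}\prec\dots\prec e_{i,k-1}\prec e_{i,k},\\
Y_i&:\quad f_{i,k}\prec f_{i+1,k-1}\prec\dots\prec f_{i-1,1}\prec f_{i,0}.
\end{align*}
The remaining edges of $H$, in any order, form one more block. Number the blocks arbitrarily, and let $\prec$ be their concatenation in this order.

\paragraph*{The graph}
For each $w$ put
\[
S_w=\begin{cases}
\{(x,x):x\in V(F)\}&\text{if the row and the column of $w$ are equal},\\
\{(x,y):xy\in E(F)\}&\text{otherwise.}
\end{cases}
\]
The graph $G$ has a copy $(c_w,x,y)$ of the centre $c_w$ for each $(x,y)\in S_w$, and a single copy of every other vertex of $H$. For each edge $e$ of $H$, with endpoints $u$ and $v$, every copy of $u$ is joined to every copy of $v$ by a copy of $e$. We write $\pi(g)$ for the edge of $H$ of which $g\in E(G)$ is a copy.

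\paragraph*{The times}
At the vertex $(c_w,x,y)$, copies of $e_w$ have \emph{value} $x$ and copies of $f_w$ have value $y$. All other edges of $G$ have value $0$. Give each edge $g$ the triple
\[
\bigl(\text{number of the block containing }\pi(g),\ \ \text{value of }g,\ \ \pi(g)\bigr).
\]
Sort the distinct triples lexicographically, comparing last entries by $\prec$, and let $\tau(g)$ be the rank of the triple of $g$. The temporal graph $\Gamma=(G,\tau)$ can be built in time polynomial in $|H|+|F|$.

\subsubsection{Correctness of the Gadget}

Call a homomorphism $(\nu,\xi)$ from $(H,\prec)$ to $\Gamma$ \emph{colourful} if $\pi\circ\xi$ is a permutation of $E(H)$.

\begin{lemma}\label{lem:gadget}
If $F$ has a $k$-clique, then there is a strict colourful homomorphism. If there is any colourful homomorphism, then $F$ has a $k$-clique.
\end{lemma}

\begin{proof}
Given a clique $(u_i)_{i\in\mathbb Z_k}$, map $c_{i,p}$ to $(c_{i,p},u_i,u_{i+p})$, every other vertex to its only copy, and every edge to the corresponding copy of itself. The value is then constant on each block, being $u_i$ on $X_i$ and on $Y_i$. So the times increase strictly along $\prec$.

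Conversely, let $(\nu,\xi)$ be colourful. As $e$ runs through $E(H)$ in order, consider the block numbers of $e$ and those of $\pi(\xi(e))$. Both sequences are nondecreasing, and by colourfulness one is a rearrangement of the other. Hence they are equal. So each edge is mapped to a copy of an edge from its own block, and consequently the values of the images are nondecreasing along each block.

Let $x_w$ and $y_w$ be the values of $\xi(e_w)$ and $\xi(f_w)$. We claim that $(x_w,y_w)\in S_w$. These two edges are copies of some $e_{w'}$ and $f_{w''}$, where $w'$ has the row of $w$ and $w''$ has the column of $w$. They share the vertex $\nu(c_w)$. As the matching is semi-induced, it follows that
\begin{equation}\label{eq:centre}
w'=w''\quad\text{and}\quad\nu(c_w)\text{ is a copy of }c_{w'}.
\end{equation}
Thus $(x_w,y_w)\in S_{w'}$. Moreover $S_{w'}=S_w$, because $w'$ and $w$ have the same row and the same column. This proves the claim.

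In particular, $x_{i,0}=y_{i,0}$ and $x_{i,k}=y_{i,k}$. Reading the values along $X_i$ and then along $Y_i$ gives
\[
x_{i,0}\le x_{i,1}\le\dots\le x_{i,k}=y_{i,k}\le y_{i+1,k-1}\le\dots\le y_{i,0}=x_{i,0}.
\]
So all these values equal a single vertex $u_i$ of $F$. For $i\ne j$, let $w$ have row $i$ and column $j$. Then $(u_i,u_j)=(x_w,y_w)\in S_w$, so $u_iu_j\in E(F)$. Hence the $u_i$ form a $k$-clique.
\end{proof}

\subsubsection{Proof of the Dichotomy}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
If $b$ is bounded on $\mathcal H$, apply Lemma~\ref{lem:easy}. Otherwise, given $(F,k)$, enumerate $\mathcal H$ until a graph $H$ with $b(H)\ge k(k+1)$ appears, and find the matching by exhaustive search. The time taken and the size of $H$ are bounded by a computable function of $k$. Construct $\prec$ and $\Gamma$ as above.

For $J\subseteq E(H)$, let $\Gamma_J$ be $\Gamma$ without the copies of the edges in $J$. A homomorphism is colourful exactly when $\pi\circ\xi$ misses no edge of $H$. By inclusion--exclusion, the number of colourful homomorphisms is
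\[
\sum_{J\subseteq E(H)}(-1)^{|J|}\,\Hom{(H,\prec)}{\Gamma_J},
\]
and the same formula holds for strict homomorphisms. In either case, Lemma~\ref{lem:gadget} shows that the sum is positive if and only if $F$ has a $k$-clique. It is computed with $2^{|E(H)|}$ oracle queries, all with pattern $(H,\prec)$.
\end{proof}

\subsection{Patterns with Parallel Edges}\label{sec:parallel}

A \emph{doubled star} consists of a hub and some leaves, each joined to the hub by two parallel edges.

\begin{proposition}\label{prop:parallel}
Let $\mathcal H$ be the class of doubled stars. Every $H\in\mathcal H$ has $b(H)\le1$, and every pattern $(H,\prec)$ has toadwidth at most $2$. Nevertheless, $\THomTO(\mathcal H)$ is $\Wone$-hard.
\end{proposition}

\begin{proof}
Any two edges of $H$ meet, so $b(H)\le1$. To build the order-augmented dual, create its first vertex with label $1$. Add each further vertex, in the order $\prec$, with label $2$; then add all edges and arcs from label $1$ to label $2$, and change label $2$ to $1$.

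For hardness, take the doubled star with $k(k+1)$ leaves $c_w$, call the two edges at $c_w$ by the names $e_w$ and $f_w$, and run the reduction of Section~\ref{sec:hard}. Parallel edges of $G$ have different triples, so $\Gamma$ is a temporal graph. Only~\eqref{eq:centre} needs a new argument. Under a colourful homomorphism, the image of the hub lies on $2k(k+1)>2$ distinct edges, so it is the hub of $G$. Hence $\nu(c_w)$ is a copy of some leaf $c_{w'}$. The only edges at that copy are copies of $e_{w'}$ and $f_{w'}$, which gives~\eqref{eq:centre}.
\end{proof}

\section{Conclusion and Future Work}

Both tractability results of~\cite{MMR26} follow from Lemma~\ref{lem:dp}, and toadwidth is needed only to supply a decomposition with few profiles. Bounded toadwidth is not sufficient for tractability once parallel edges are allowed, unless $\mathrm{FPT}=\Wone$. It is also not necessary, by an example of \v{C}ert\'ik~\cite{Cer26}. Lemma~\ref{lem:dp} itself does not assume that the pattern is simple. It would be interesting to find a width measure that controls the number of profiles in the presence of parallel edges, and to classify arbitrary classes of temporal patterns.

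\end{document}
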